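# Upper large deviations of maximal flows in first passage percolation for arbitrary capacity laws

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the large deviation principle at volume speed for maximal flows on $\mathbb Z^d$, $d\ge2$, with i.i.d. capacities of an arbitrary law on $[0,\infty)$. It holds in straight cylinders of any diverging height, in flat and tall cylinders of any orientation, and in Lipschitz domains. All the rate functions are given by variational formulas involving one convex function.

## 1. Introduction

### 1.1 Previous results

Give the edges of $\mathbb Z^d$ i.i.d. capacities $t_e$ with law $F\neq\delta_0$ on $[0,\infty)$.

* Théret [T1] considered the flow $\phi_n$ through a straight cylinder of side $n$ and height $h(n)$, with $h(n)/\log n\to\infty$. She proved that
$$\psi(\lambda)=-\lim_n \frac{\log\mathbb P(\phi_n\ge\lambda n^{d-1})}{n^{d-1}h(n)}$$
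exists, and proved a large deviation principle (LDP) when $F$ has an exponential moment. She removed the logarithmic height condition for bounded laws, and left its role open in general.
* Under an exponential moment, Théret [T2] and Cerf and Théret [CT] proved upper bounds of volume order in tilted cylinders and in domains. They did not obtain a rate function; see [T2, Remark 2].
* Dembin and Théret [DT] proved the LDP at speed $n^d$ in piecewise $C^1$ Lipschitz domains, for **bounded** capacities. They also proved an LDP for streams, which we do not consider.

To my knowledge, no LDP at volume speed was known for an unbounded law outside straight cylinders, even for exponential capacities.

### 1.2 Setting

We write $|\cdot|$ for the sup norm on $\mathbb R^d$, and measure distances with it. We write $|\cdot|_1$ for the $\ell^1$ norm, and $Q(y,r)=y+[-r,r]^d$. Let $\beta$ and $\mu\le\infty$ be the infimum and supremum of the support of $F$. Put
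$$\ell(s)=-\log\mathbb P(t_e\ge s),\qquad \theta_*=\sup\{\theta\ge0:\mathbb Ee^{\theta t_e}<\infty\}=\liminf_{s\to\infty}\frac{\ell(s)}s .$$

For $D\subset\mathbb R^d$ let $[D]=\{x\in\mathbb Z^d:\operatorname{dist}(x,D)<1\}$. We study the maximal flow $\phi_n$ from $[\Gamma_n^0]$ to $[\Gamma_n^1]$ in the graph induced on $[D_n]$, in two geometries.

**Cylinders.** Let $w$ be a Euclidean unit vector. Let $A\subset w^\perp$ be nonempty, bounded, convex and relatively open, and let $h(n)\to\infty$. Set $D_n=nA+(0,h(n))w$, with bottom $\Gamma_n^0$ and top $\Gamma^1_n$. Put $s_n=\mathcal H^{d-1}(nA)$ and $V_n=s_nh(n)$. The choice $w=\mathbf e_d$, $A=(0,1)^{d-1}$ gives the flow of [T1], with $n+1$ in place of $n$.

**Domains.** Let $\Omega$ be a bounded connected Lipschitz domain. Let $\Gamma^0,\Gamma^1\subset\partial\Omega$ be nonempty, relatively open and at positive distance. Set $D_n=n\Omega$, $\Gamma^i_n=n\Gamma^i$, $s_n=n^{d-1}$ and $V_n=n^d$. If $\mu=\infty$, we also assume that for some $c>0$
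$$\mathcal H^{d-1}(\Gamma^i\cap Q(y,r))\ge cr^{d-1}\qquad(y\in\Gamma^i,\ 0<r\le1,\ i=0,1).\tag{1}$$
This holds if the $\Gamma^i$ have Lipschitz relative boundary. Let $\mathcal U_\theta$ be the set of Lipschitz functions on $\mathbb R^d$ equal to $0$ on $\Gamma^0$ and to $\theta$ on $\Gamma^1$.

**The pressure.** Orient each edge as $e=(x,x+\mathbf e_i)$, and write $p_e=p_i$ for $p\in\mathbb R^d$. For $U\subset\mathbb Z^d$, let $E(U)$ be the set of edges with both endpoints in $U$, and $\partial U$ the set of edges with exactly one.

A *block* is a translate $B$ of $B_L=\{1,\dots,L\}^d$. A *current* on $B$ is a real function $f$ on $E(B)\cup\partial B$ with zero divergence at every vertex of $B$. It is *admissible* if $|f_e|\le t_e$ on $E(B)$. Define
$$W_B(p;t)=\max\Big\{\sum_{e\in E(B)}p_ef_e:\ f\text{ an admissible current on }B\Big\},$$
$$\Lambda_M(p)=\lim_{L\to\infty}L^{-d}\log\mathbb E\,e^{W_{B_L}(p;\,t\wedge M)},\qquad \Lambda=\sup_M\Lambda_M .$$
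The limit exists by Section 2.

### 1.3 The result

We consider three cases, each with a function $J$ on $[0,\infty)$ and a constant $\gamma$.

**(a)** Cylinders with $w=\mathbf e_d$ and any $h(n)\to\infty$, or with any $w$ and $h(n)/n\to0$:
$$J(\lambda)=\sup_{\theta\ge0}\{\lambda\theta-\Lambda(\theta w)\},\qquad\gamma=|w|_1 .$$

**(b)** Cylinders with any $w$ and $h(n)/n\to\infty$:
$$J(\lambda)=\sup_{p\in\mathbb R^d}\{\lambda\,p\cdot w-\Lambda(p)\},\qquad\gamma=1/|w| .$$

**(c)** Domains, which include the cylinders with $h(n)=cn$:
$$J(\lambda)=\sup_{\theta\ge0,\ u\in\mathcal U_\theta}\Big\{\lambda\theta-\int_\Omega\Lambda(\nabla u)\Big\},\qquad\gamma=\inf_{u\in\mathcal U_1}\int_\Omega|\nabla u|_1 .$$

**Theorem.** *For every law $F$, in each of the cases (a), (b), (c):*

1. *For every $\lambda\ge0$ with $\lambda\ne\mu\gamma$,*
$$\lim_{n\to\infty}-\frac1{V_n}\log\mathbb P(\phi_n\ge\lambda s_n)=J(\lambda).$$
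2. *The sequence $\phi_n/s_n$ satisfies the LDP with speed $V_n$. The rate function equals $J$ on $[\beta\gamma,\infty)$ and $+\infty$ elsewhere.*
3. *$J$ is the decreasing limit of the functions $J_M$ associated with the capacities $t\wedge M$.*
4. *If $\theta_*>0$ the rate function is good, and if $\theta_*=0$ then $J\equiv0$. In case (a), $J(\lambda)/\lambda\to\theta_*/|w|$ as $\lambda\to\infty$.*

The theorem goes beyond the earlier results in the following ways.

* It removes the height condition from Theorems 2 and 3 of [T1], and the moment condition from Theorem 3. (At the excluded value $\lambda=\mu$, the probability in [T1] is exactly $F(\{\mu\})^{n^{d-1}h(n)}$, for any $h$.)
* It gives the LDP in flat and tall tilted cylinders.
* It extends the LDP in domains from bounded laws to all laws, under (1). Section 9 compares our terminal vertices with those of [CT, DT].
* It expresses all these rate functions through the single function $\Lambda$.

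Part 4 also shows that the exponential moment used in [T1] for the positivity of $\psi$ is necessary, contrary to the guess closing Section 3 there.

**Method and credit.** We prove that truncating the capacities does not change the pressure in the limit (Proposition 3). For bounded laws, we identify the Legendre transform of $\Lambda$ with the cost of a current with constant boundary values (Proposition 5). Such currents can be glued without reflections.

A local cost for streams, and gluing through corridors of large capacity, appear in [DT]. Pairs of dual subadditive quantities are familiar from homogenization [AS]. The selection of a good scale is related to [BGS]. Lemma 2 is a divergence-free analogue of Müller's sharp truncation of gradients [M]; see also [S] for closed forms. Its proof uses mollification with a variable radius, as in [L].

## 2. Elementary properties

Write $W_L=W_{B_L}$, and omit $t$ when it is the original family. The function $W_B$ is convex and positively homogeneous in $p$, and nondecreasing in $t$. Also $0\le W_B(p)\le\sum_{E(B)}|p_e|t_e$.

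A current restricts to a current on each sub-block. Hence, for disjoint blocks $B^j\subset B$,
$$W_B(p)\le\sum_jW_{B^j}(p)+|p|\sum_{e\in E(B)\setminus\bigcup_jE(B^j)}t_e .\tag{2}$$
Packing $B_N$ with blocks of side $L$ leaves $dN^d/L+o(N^d)$ edges. Use independence, and let $N\to\infty$ and then $L\to\infty$. This shows that
$$\Pi(p)=\lim_L L^{-d}\log\mathbb Ee^{W_L(p)}$$
exists and is finite for $|p|<\theta_*$.

Applied to $t\wedge M$, this defines $\Lambda_M$ as a finite convex function on $\mathbb R^d$, nondecreasing in $M$. Thus $\Lambda\ge0$ is convex, lower semicontinuous, zero at $0$, and invariant under signed permutations of the coordinates. For bounded laws, $\Lambda=\Pi$.

Consider constant currents, on the event that all edges in one direction, or in all directions, have capacity at least $m$. They give
$$\Lambda_M(p)\ge\max\{m|p|-\ell(m),\ m|p|_1-d\ell(m)\}\quad(0<m\le M),\qquad \beta|p|_1\le\Lambda(p)\le\mu|p|_1 .\tag{3}$$
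In particular $\Lambda(p)=\infty$ for $|p|>\theta_*$. On $\{|p|<\theta_*\}$ we have $\Lambda\le\Pi$, so $\Lambda$ is finite and continuous there.

Put $\Phi(s)=\Lambda(s\mathbf e_1)$. By convexity and symmetry,
$$\Phi(|p|)\le\Lambda(p)\le\Phi(|p|_1),\qquad \Lambda(ap)\le\Lambda(p)\quad(0\le a\le1).\tag{4}$$

We have $\gamma>0$; in case (c) this follows from the trace and Poincaré inequalities. The function $J$ is convex, nondecreasing and lower semicontinuous. By (3),
$$J=0\text{ on }[0,\beta\gamma],\qquad J<\infty\text{ on }[0,\mu\gamma),\qquad J=\infty\text{ on }(\mu\gamma,\infty).\tag{5}$$

Given any sequence $V_n\to\infty$, *regions of volumes $\alpha_1,\dots,\alpha_k$* are disjoint sets $U_{n,j}\subset\mathbb Z^d$ with $|U_{n,j}|/V_n\to\alpha_j$ and $|\partial U_{n,j}|=o(V_n)$. Tile $\mathbb Z^d$ by blocks of a fixed side, and call a tile $B$ *inner* for $U_{n,j}$ if $E(B)\cup\partial B\subset E(U_{n,j})$. The inner blocks cover all but $o(V_n)$ vertices of $U_{n,j}$.

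## 3. Two deterministic lemmas

A vector field is *solenoidal* if its distributional divergence vanishes. Cubes are axis-parallel.

The *cell* of $x\in\mathbb Z^d$ is $Q(x,\frac12)$, and $\hat B$ is the union of the cells of $B$. Each edge crosses one cell face, its *dual face*. For a current $f$ on $B$, define on the cell of $x$
$$(\mathcal Ef)_i(y)=(\tfrac12-y_i+x_i)\,f(x-\mathbf e_i,x)+(\tfrac12+y_i-x_i)\,f(x,x+\mathbf e_i).$$
This field has zero divergence in each cell and continuous normal components. So it is solenoidal in the interior of $\hat B$.

Conversely, let $Y$ be bounded and solenoidal on $\mathbb R^d$. The fluxes of a mollification of $Y$ through the dual faces form a divergence-free edge function bounded by $\|Y\|_\infty$. Let $\mathcal DY$ be a subsequential limit as the mollification radius tends to $0$. If $Y$ equals a constant $v$ near the relative interior of the dual face of $e$, then $(\mathcal DY)_e=v_e$. If it equals $\mathcal Ef$ there, then $(\mathcal DY)_e=f_e$.

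For a cube $Q$, let $Q^\delta$ be the concentric cube whose side is multiplied by $1-\delta$.

**Lemma 1 (patching).** *For each $\delta\in(0,1)$ there are an integer $K\ge2$ and $\eta\in(0,\delta)$ with the following property. Let $X,Y$ be solenoidal in an open cube $Q$ and bounded by $m$. Suppose the mean of $X-Y$ on each of the $K^d$ congruent subcubes has norm at most $\eta m$. Then there is a solenoidal $Z$ with $|Z|\le(1+\delta)m$, equal to $X$ on $Q^\delta$ and to $Y$ near $\partial Q$.*

*Proof.* By scaling, let $Q$ be the unit cube and $m=1$. The open shell $U$ between $Q^\delta$ and $Q^{\delta/2}$ is a connected Lipschitz domain. Fix $q>d$. Bogovskii's theorem [G, §III.3] gives a bounded linear map $\mathcal B$ from the mean-zero functions in $L^q(U)$ to $W_0^{1,q}(U;\mathbb R^d)$, with $\operatorname{div}\mathcal Bg=g$.

Take a smooth $\chi$ with values in $[0,1]$, equal to $1$ on $Q^\delta$ and to $0$ outside $Q^{\delta/2}$. The function $g=\nabla\chi\cdot(X-Y)$ has integral zero. So $Z=\chi X+(1-\chi)Y-\mathcal Bg$ is solenoidal, and it suffices to ensure $\|\mathcal Bg\|_\infty\le\delta$.

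Suppose this fails for pairs $X_k,Y_k$ satisfying the hypothesis with $K=k\to\infty$ and $\eta=1/k$. Then $X_k-Y_k\to0$ weakly in $L^q$, so $\mathcal Bg_k\to0$ weakly in $W^{1,q}_0$. The embedding into $C(\overline U)$ is compact, so the convergence is uniform. This is a contradiction. ∎

In the next lemma it matters that $q$ can be arbitrarily close to $1$.

**Lemma 2 (truncation).** *For each $q>1$ there is $C_q=C(q,d)$ with the following property. Let $f$ be a current on a block $B$ of side $L$, let $M>0$, and put $R=\sum_{e\in E(B)}|f_e|\mathbf 1_{\{|f_e|>M\}}$. There is a current $f'$ on $B$ with $|f'|\le qM$ and*
$$\#\{e\in E(B):f'_e\ne f_e\}\le C_q\,(R/M+L^{d-1}).$$

*Proof.* At each boundary vertex of $B$, move all the flux through $\partial B$ onto a single edge. This leaves $f$ unchanged on $E(B)$, and ensures $\sum_{\partial B}|f_e|\le 2R+CML^{d-1}$.

Extend $X=\mathcal Ef$ to $\mathbb R^d$ by successive reflections in the faces of $\hat B$, with the normal component even and the tangential components odd. The extension is solenoidal and $2L$-periodic.

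On the cell of $x\in B$ put $g=\sum_{e\ni x}|f_e|\mathbf 1_{\{|f_e|>M\}}$, and extend $g$ by even reflections. On each cell, $g$ is either zero or larger than $M$. Moreover,
$$|X|\le M+g,\qquad\int_{\hat B}g\le C(R+ML^{d-1}).$$

Choose $\varepsilon\in(0,\frac12)$ with $(1+2\varepsilon)(1+\varepsilon)\le q$. Call $Q(y,\rho)$ *heavy* if the mean of $g$ on it is at least $\varepsilon M$. If some heavy cube has $\rho\ge L$, periodicity gives $\int_{\hat B}g\ge c\varepsilon ML^d$, and $f'=0$ works. Otherwise define
$$r(x)=\sup\{(2\rho-\varepsilon|x-y|)_+:\ Q(y,\rho)\text{ heavy}\},\qquad\sup\emptyset=0.$$
This function is bounded and $\varepsilon$-Lipschitz, so $|\nabla r|_1\le\varepsilon$ a.e. If $r(x)>0$, then $Q(x,r(x))$ is not heavy, since otherwise $r(x)\ge2r(x)$. Almost everywhere on $\{r=0\}$ we have $g=0$ and $\nabla r=0$.

For $z\in[-1,1]^d$, the map $T_z(x)=x+r(x)z$ is a bi-Lipschitz homeomorphism of $\mathbb R^d$. Set
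$$X_z=(1+z\cdot\nabla r)\,X\circ T_z-\big(\nabla r\cdot(X\circ T_z)\big)z .$$
Then $DT_z\,X_z=(\det DT_z)\,X\circ T_z$. For compactly supported Lipschitz $\varphi$, a change of variables gives
$$\int X_z\cdot\nabla(\varphi\circ T_z)=\int X\cdot\nabla\varphi=0.$$
Thus $X_z$ is solenoidal. Also $|X_z|\le(1+2\varepsilon)|X\circ T_z|$.

Let $Y$ be the average of $X_z$ over $z\in[-1,1]^d$. Almost everywhere on $\{r=0\}$ we have $Y=X$ and $|Y|\le M$. Where $r(x)>0$, the cube $Q(x,r(x))$ is not heavy, so $|Y(x)|\le(1+2\varepsilon)(M+\varepsilon M)\le qM$. Put $f'=\mathcal DY$.

If $e\in E(B)$ and $f'_e\ne f_e$, the two cells adjacent to $e$ lie within distance $2$ of $\{r>0\}$. For a point $x$ within that distance, there is a heavy cube $Q(y,\rho)$ with $|x-y|\le2\rho/\varepsilon+2$. Put $\bar\rho=\max(\rho,1)$. Then
$$\int_{Q(y,2\bar\rho)}g\ge\varepsilon M\bar\rho^{\,d};$$
when $\rho<1$, this holds because $Q(y,2)$ contains a cell on which $g>M$. Since $Q(y,2\bar\rho)\subset Q(x,6\bar\rho/\varepsilon)$, the Hardy–Littlewood maximal function of $g$ at $x$ is at least $c\varepsilon^{d+1}M$.

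By the weak $(1,1)$ inequality for periodic functions, such points occupy volume at most $C_qM^{-1}\int_{\hat B}g$ in $\hat B$. This gives the required count. ∎

## 4. Truncating the capacities

**Proposition 3.** *If $|p|<\theta_*$, then $\Pi(p)=\Lambda(p)$.*

*Proof.* We may assume $\mu=\infty$. Fix $q\in(1,2)$ with $q|p|<\theta_*$. We prove $\Pi(p)\le\Lambda(qp)$, which suffices by continuity. Constants below depend only on $d,F,p,q$.

*Choice of levels.* Since $\liminf\ell(s)/s>0$, there are $c>0$ and arbitrarily large $M\ge1$ such that
$$\ell(M)\ge cM,\qquad \frac{\ell(s)}s\ge\frac{\ell(M)}{2M}\quad\text{for all }s\ge M.\tag{6}$$
Indeed, take $M$ nearly minimizing $\ell(s)/s$ on $[s_0,\infty)$, with $s_0$ large.

We have $\mathbb P(\ell(t_e)>s)\le e^{-s}$, so $\mathbb Ee^{\ell(t_e)/2}\le2$. Let $H=\sum_{E(B_N)}\ell(t_e)$. Since $\mathbb Ee^{qW_N(p)}\le e^{CN^d}$, the Hölder and Markov inequalities give a constant $b$ such that
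$$\mathbb E[e^{W_N(p)};\,H>bN^d]\le1\quad\text{for all }N.\tag{7}$$

Fix a large integer $k$. Choose successively $M_1,L_1,M_2,\dots,L_k,M_{k+1}$, with the $M_j$ increasing and satisfying (6), so that
$$L_j\ge k(1+\ell(M_j)),\qquad 2\,\mathbb Ee^{W_{L_j}(qp;\,t\wedge M_j)}\le e^{L_j^d(\Lambda(qp)+1/k)},\tag{8}$$
$$\mathbb E\Big[e^{W_{L_j}(p)};\ \max_{E(B_{L_j})}t_e>M_{j+1}\Big]\le1.\tag{9}$$
We can arrange (8) because $\Lambda_{M_j}\le\Lambda$, and (9) by dominated convergence.

Let $N$ be a multiple of all the $L_j$. If $H\le bN^d$, then one of the events
$$\mathcal G_j=\Big\{\sum_{E(B_N)}\ell(t_e)\mathbf 1_{\{M_j<t_e\le M_{j+1}\}}\le bN^d/k\Big\},\qquad1\le j\le k,$$
occurs.

*The estimate on $\mathcal G_j$.* Write $M=M_j$ and $L=L_j$, and partition $B_N$ into blocks of side $L$. Call $B$ *spoiled* if some edge of $E(B)$ has capacity above $M_{j+1}$.

In each unspoiled block, apply Lemma 2 to a maximizer $f$ for $W_B(p)$. Let $R_B$ be the quantity $R$ of that lemma, let $S_B\subset E(B)$ be the set of changed edges, and let $S=\bigcup S_B$. On $\mathcal G_j$, (6) gives
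$$\frac{\ell(M)}M\sum_BR_B\le \frac{2bN^d}k.$$
Together with Lemma 2, (6) and (8), this yields
$$\ell(M)|S|+M|S|+\sum_BR_B\le CN^d/k.\tag{10}$$

Let $t^S$ equal $M$ on $S$ and $t\wedge M$ elsewhere. The current $f'/q$ is admissible for $t^S$. So in each unspoiled block,
$$W_B(p;t)\le W_B(qp;t^S)+|p|(R_B+3M|S_B|).$$
By (2), on $\mathcal G_j$ we obtain
$$e^{W_N(p)}\le e^{CN^d/k}\sum_S\ \prod_B\Big(e^{W_B(qp;t^S)}+e^{W_B(p;t)}\mathbf 1_{\{B\text{ spoiled}\}}\Big)\prod_{e\text{ between blocks}}e^{|p|t_e}.$$
The sum now runs over all deterministic $S\subset E(B_N)$ with $(\ell(M)+M)|S|\le CN^d/k$. There are at most $e^{\varepsilon_kN^d}$ such sets, where $\varepsilon_k\to0$ as $k\to\infty$.

For fixed $S$ the factors are independent. The family $t^S$ has the law of $t\wedge M$ conditioned on $\{t\ge M\text{ on }S\}$. By (8), (9) and $W_B\ge0$, the factor of $B$ therefore has expectation at most
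$$e^{\ell(M)|S\cap E(B)|}\,e^{L^d(\Lambda(qp)+1/k)}.$$
There are at most $dN^d/k$ edges between blocks. Hence
$$\mathbb E[e^{W_N(p)};\mathcal G_j]\le\exp\{N^d(\Lambda(qp)+C/k+\varepsilon_k)\}.$$
Sum over $j$ and add (7). Then let $N\to\infty$, and finally $k\to\infty$. ∎

## 5. Duality for bounded capacities

In Sections 5 and 6 we assume $\mu<\infty$. Put
$$I(v)=\sup_p\{p\cdot v-\Lambda(p)\}.$$
Then $I\ge0$, and $I(av)\le I(v)$ for $0\le a\le1$. By (3), $I(v)<\infty$ implies $|v|\le\mu$.

Let $G_B(v)$ be the event that some admissible current on $B$ equals $v_e$ on every $e\in\partial B$. For $|v|<\mu$ define
$$I_0(v)=\liminf_{L\to\infty}-L^{-d}\log\mathbb P(G_{B_L}(v))\in[0,d\,\ell(|v|)].$$
Edge functions are extended by zero when we take their divergence.

**Lemma 4 (filling).** *Let $m<\mu$ and $|v_1|,\dots,|v_k|\le m$. Let $g_n:E_n\to[-m,m]$ be deterministic functions on finite edge sets. Let $U_{n,j}$ be regions of volumes $\alpha_j$, with $E(U_{n,j})\subset E_n$ and $g_n=v_j$ on $E(U_{n,j})$. Suppose $E_n$ has at most $(\alpha_0+o(1))V_n$ other edges. Then, with probability at least*
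$$\exp\Big\{-V_n\Big(\sum_{j=1}^k\alpha_jI_0(v_j)+\alpha_0\ell(m)+o(1)\Big)\Big\},$$
*there is $f$ on $E_n$ with $|f|\le t$ and $\operatorname{div}f=\operatorname{div}g_n$ everywhere.*

*Proof.* Require $G_B(v_j)$ in every inner block of side $L_j$ of $U_{n,j}$. Require $t_e\ge m$ on the remaining edges of $E_n$, whose number is at most $(\alpha_0+\sum_jd\alpha_j/L_j+o(1))V_n$. These events are independent.

On their intersection, replace $g_n$ in each inner block by the current given by $G_B(v_j)$. This preserves the divergence and gives $|f|\le t$. Let $n\to\infty$, and then let each $L_j\to\infty$ along a sequence realizing $I_0(v_j)$. ∎

Taking $E_n=E(B_n)$ and $g_n=v$ shows that the liminf defining $I_0$ is a limit.

**Proposition 5.** *For $|v|<\mu$, we have $I_0(v)\le I(v)$.*

*Proof.* **Step 1: $I_0$ is convex.** Let $v=\alpha v_1+(1-\alpha)v_2$, and fix $m$ with $\max(|v_1|,|v_2|)<m<\mu$. Choose $\xi\neq0$ orthogonal to $v_1-v_2$. Let $X(y)=v_1$ if the fractional part of $k\,\xi\cdot y$ is less than $\alpha$, and $X(y)=v_2$ otherwise. This field is solenoidal, and it converges weakly to $v$ as $k\to\infty$.

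For small $\delta$ and large $k$, apply Lemma 1 in the unit cube to $X$ and $Y=v$. Extend the result by $v$, rescale the cube onto $\hat B_n$, and apply $\mathcal D$. We obtain a current on $B_n$, bounded by $m$ and equal to $v$ on $\partial B_n$.

With $V_n=n^d$, this current equals $v_1$ and $v_2$ on regions of volumes at most $\alpha+\delta$ and $1-\alpha+\delta$. There are at most $(C\delta+o(1))n^d$ other edges. Lemma 4 gives
$$I_0(v)\le(\alpha+\delta)I_0(v_1)+(1-\alpha+\delta)I_0(v_2)+C\delta\ell(m).$$
Let $\delta\to0$.

Now put $I_0^*(p)=\sup_{|v|<\mu}\{p\cdot v-I_0(v)\}$. It suffices to prove $\Lambda\le I_0^*$. Indeed, for a subgradient $p$ of $I_0$ at $v$, this gives
$$I_0(v)=p\cdot v-I_0^*(p)\le p\cdot v-\Lambda(p)\le I(v).$$

**Step 2: nearly uniform currents.** Fix $p$, $m\in(0,\mu)$ and $\delta\in(0,1)$. Take $K,\eta$ from Lemma 1, and put $a=m/((1+\delta)\mu)$. Let $\mathcal V$ be a finite $\eta\mu/2$-net of $[-\mu,\mu]^d$ containing $0$.

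For $v\in\mathcal V$ and a block $B$ of side $L$, let $\mathcal A_B(v)$ be the following increasing event: there is an admissible current $f$, bounded by $\mu$ also on $\partial B$, such that the means of $\mathcal Ef$ on the $K^d$ subcubes of $\hat B$ are all within $\eta\mu$ of $v$.

On this event, apply Lemma 1 to $\mathcal Ef$ and $v$, extend by $v$, and discretize. We obtain a current $f'$ bounded by $(1+\delta)\mu$ and equal to $v$ on $\partial B$. On $E(B)$ it equals $f$ outside a deterministic boundary layer $S$, with $|S|\le C\delta L^d$ for large $L$.

If also $t\ge m$ on $S$, then $af'$ is admissible. By the Harris inequality,
$$\mathbb P(\mathcal A_B(v))\le e^{C\delta\ell(m)L^d}\,\mathbb P(G_B(av)).$$
Define $\Xi_B=L^d\max\{p\cdot v:\ v\in\mathcal V,\ \mathcal A_B(v)\text{ occurs}\}$. It is nonnegative, because $\mathcal A_B(0)$ always occurs. It depends only on the capacities in $E(B)$, and
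$$\limsup_{L\to\infty}L^{-d}\log\mathbb Ee^{\Xi_{B_L}}\le I_0^*(p)+(1-a)\mu|p|_1+C\delta\ell(m).\tag{11}$$

**Step 3: finding a scale.** Fix an integer $k\ge4dK^d/(\eta^2\delta)$. Put $L_j=K^jL$ and $N=L_k$. Take a maximizer for $W(p)$ in a block of side $N+2$, and restrict it to the concentric block of side $N$. The restriction $f$ is bounded by $\mu$, also on the boundary edges. With $X=\mathcal Ef$ we have
$$W_{N+2}(p)=\int p\cdot X+O(N^{d-1}).$$

Let $X_j$ be obtained by averaging $X$ on the cubes of the partition of side $L_j$. The increments $X_{j-1}-X_j$ are orthogonal in $L^2$. So some $j\in\{1,\dots,k\}$ satisfies $\|X_{j-1}-X_j\|_2^2\le d\mu^2N^d/k$.

Call a block of side $L_j$ *irregular* if one of its $K^d$ subcube means differs from its own mean by more than $\eta\mu/2$. Such a block contributes at least $K^{-d}L_j^d(\eta\mu/2)^2$ to the squared norm. Hence the irregular blocks have total volume at most $\delta N^d$.

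In every other block, $\mathcal A_B(v)$ occurs for some $v$ within $\eta\mu/2$ of the mean of $X$. Consequently,
$$W_{N+2}(p)\le\max_{1\le j\le k}\ \sum_{B\text{ of side }L_j}\Xi_B+2\delta\mu|p|_1N^d+O(N^{d-1}).$$
Exponentiate, bound the maximum by the sum over $j$, and use independence at each fixed scale. Letting $L\to\infty$ and using (11), we get
$$\Lambda(p)\le I_0^*(p)+(1-a+2\delta)\mu|p|_1+C\delta\ell(m).$$
Let $\delta\to0$, and then $m\uparrow\mu$. ∎

## 6. The lower bound for bounded capacities

**Proposition 6.** *If $\mu<\infty$, then for all $\lambda\ge0$ and $a\in(0,1)$,*
$$\liminf_nV_n^{-1}\log\mathbb P(\phi_n\ge a\lambda s_n)\ge-J(\lambda).$$

*Proof.* Assume $\lambda>0$ and $J(\lambda)<\infty$. Call a bounded field $\sigma$ on $D_n$ a *continuum flow of value $\Theta$* if
$$\int_{D_n}\sigma\cdot\nabla u=\Theta\,\theta$$
for every $\theta$ and every Lipschitz $u$ equal to $0$ on $\Gamma_n^0$ and to $\theta$ on $\Gamma_n^1$. Given such a field, define
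$$g(x,x+\mathbf e_i)=\int_{D_n}\sigma_i(y)\,\mathbf 1_{\{0<y_i-x_i<1\}}\prod_{j\ne i}(1-|y_j-x_j|)_+\,dy .$$
This function is supported on $E([D_n])$ and bounded by $\|\sigma\|_\infty$. It equals $v_e$ whenever $\sigma=v$ within distance $2$ of $e$.

For a finitely supported lattice function $u$ with multilinear interpolation $\hat u$, we have $\sum_eg_e\nabla u(e)=\int_{D_n}\sigma\cdot\nabla\hat u$. If $u$ is constant on $[\Gamma_n^i]$, then $\hat u$ equals that constant on $\Gamma_n^i$. Thus $g$ is a lattice flow of value $\Theta$, and so is every edge function with the same divergence. We will apply Lemma 4 and Proposition 5 to $g$.

**Cylinders.** There is $v$ with $v\cdot w=\lambda$ and $I(v)\le J(\lambda)$:

* In case (b), take $v=\lambda w$. By (4), the same choice works when $w=\mathbf e_d$.
* In the flat case, the linear form $\theta w\mapsto\lambda\theta$ is dominated by the convex function $\Lambda+J(\lambda)$. Extend it to $\mathbb R^d$, with the same domination, by Hahn–Banach.

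Let $D'_n$ be the union of the segments parallel to $v$ that join the bottom of $D_n$ to its top. Either $v$ is parallel to $w$ or $h(n)=o(n)$, so the base of $D_n'$ has area $(1-o(1))s_n$.

For $a<a'<1$, the field $a'v\mathbf 1_{D'_n}$ is a continuum flow of value $(a'\lambda-o(1))s_n$, bounded by $a'\mu$. Apply Lemma 4 with one region of volume $1$ and $\alpha_0=0$. The resulting cost is $I_0(a'v)\le I(v)\le J(\lambda)$.

**Domains.** The gradients of functions in $\bigcup_{\theta\in\mathbb R}\mathcal U_\theta$ form a subspace of $L^1(\Omega;\mathbb R^d)$. On it, the linear form $\nabla u\mapsto\lambda\theta$ is dominated by the finite convex functional $P\mapsto\int_\Omega\Lambda(P)+J(\lambda)$.

Extend the form by Hahn–Banach. By (3), the extension is represented by a field $\sigma$ with $|\sigma|\le\mu$. This is a continuum flow of value $\lambda$ in $\Omega$, and in particular it is solenoidal. Testing the domination on piecewise constant $P$ gives
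$$\sum_Q|Q|\,I(\bar\sigma_Q)\le J(\lambda)\tag{12}$$
for any finite family of disjoint cubes in $\Omega$, where $\bar\sigma_Q$ is the mean on $Q$.

Fix $m\in(a\mu,\mu)$ and a small $\delta$ with $(1+\delta)a\mu\le m$. Take $K,\eta$ from Lemma 1. Grid averages of $\sigma$ converge to $\sigma$ in $L^1$ as the mesh tends to zero. So, for a fine grid, all but volume $\delta$ of $\Omega$ is covered by grid cubes $Q\subset\Omega$ whose $K^d$ subcube means are within $\eta\mu$ of $\bar\sigma_Q$.

In each of these cubes, apply Lemma 1 with $X=a\bar\sigma_Q$ and $Y=a\sigma$. Keep $a\sigma$ elsewhere. The modifications are solenoidal and compactly supported. Hence the resulting field $\sigma'$ is a continuum flow of value $a\lambda$. It is bounded by $m$ and equals $a\bar\sigma_Q$ on each $Q^\delta$.

The field $\sigma'(\cdot/n)$ has value $a\lambda n^{d-1}$ in $D_n$. By Lemma 4, Proposition 5 and (12), the cost is at most $J(\lambda)+C\delta\ell(m)$. Let $\delta\to0$. ∎

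## 7. The upper bound

The law $F$ is again arbitrary. In case (c), a *test function of height $\theta$* is a smooth function $u$ on $\mathbb R^d$ with $u=0$ near $\overline{\Gamma^0}$, $u=\theta$ near $\overline{\Gamma^1}$, and $\max_{\overline\Omega}|\nabla u|<\theta_*$.

**Lemma 7.** *Let $\theta_*>0$, $\theta>0$ and $\int_\Omega\Lambda(\nabla u)<\infty$. Suppose either that $u\in\mathcal U_\theta$, or that (1) holds and $u\in W^{1,1}(\Omega)$ has trace $0$ on $\Gamma^0$ and $\theta$ on $\Gamma^1$. For every $\varepsilon>0$ there is a test function $\tilde u$ of height at least $\theta-\varepsilon$ with*
$$\int_\Omega\Lambda(\nabla\tilde u)\le\int_\Omega\Lambda(\nabla u)+\varepsilon .$$

*Proof.* **Step 1: reduction to $u\in C(\overline\Omega)$ with $u=i\theta$ on $\overline{\Gamma^i}$.** Only the second alternative needs an argument. We use Lipschitz truncation, as in [AF].

Let $\mathcal M$ be the maximal function of $|\nabla u|\mathbf 1_\Omega$, and let $u_{y,r}$ be the mean of $u$ on $\Omega\cap Q(y,r)$. For $y\in\overline\Omega$, the Poincaré and trace inequalities in a Lipschitz domain give
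$$\frac1r\int_{\Omega\cap Q(y,r)}|u-u_{y,r}|+\int_{\partial\Omega\cap Q(y,r)}|u-u_{y,r}|\,d\mathcal H^{d-1}\le C\int_{\Omega\cap Q(y,Cr)}|\nabla u| .$$
Summing over dyadic scales gives $|u(x)-u_{y,r}|\le Cr\mathcal M(x)$ at Lebesgue points $x\in\Omega\cap Q(y,r)$. If $y\in\Gamma^i$, the boundary term and (1) give $|u_{y,r}-i\theta|\le Cr\mathcal M(x)$. So, for Lebesgue points $x,x'$ and $y\in\Gamma^i$,
$$|u(x)-u(x')|\le C|x-x'|(\mathcal M(x)+\mathcal M(x')),\qquad|u(x)-i\theta|\le C|x-y|\,\mathcal M(x).$$

Consider the function equal to $u$ at the Lebesgue points where $\mathcal M\le2s$, and to $i\theta$ on $\Gamma^i$. For large $s$ it is $C_0s$-Lipschitz, where $C_0>1$ depends only on the geometry. It extends to some $u^s\in\mathcal U_\theta$ with $|\nabla u^s|_1\le C_0s$, and $\nabla u^s=\nabla u$ a.e. on $\Omega\cap\{\mathcal M\le2s\}$. There are now two cases.

*Suppose $\theta_*=\infty$ and $\liminf_{s\to\infty}\Phi(C_0s)/\Phi(s)<\infty$.* The maximal inequality, (4) and the monotonicity of $\Phi(s)/s$ give
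$$\int_{\Omega\cap\{\mathcal M>2s\}}\Lambda(\nabla u^s)\le\frac{C\,\Phi(C_0s)}s\int_{\{|\nabla u|>s\}}|\nabla u|\le \frac{C\,\Phi(C_0s)}{\Phi(s)}\int_{\{|\nabla u|>s\}}\Lambda(\nabla u).$$
This tends to zero along a sequence $s\to\infty$, so we may replace $u$ by $u^s$.

*Otherwise,* either $\theta_*<\infty$, in which case $|\nabla u|\le\theta_*$ a.e., or $\Phi(C_0s)/\Phi(s)\to\infty$, in which case $\Phi$ grows faster than every power. In both cases $u\in W^{1,d+1}(\Omega)\subset C(\overline\Omega)$, and the boundary values hold pointwise.

**Step 2: smoothing.** There are a smooth vector field $\xi$ and $c>0$ such that $x+s\xi(x)+csz\in\Omega$ for all $x\in\Omega$, $|z|\le1$ and small $s>0$ [EG, §2.1]. Extend $u$ by zero. For a smooth probability density $\rho$ supported in $Q(0,1)$, set
$$u_s(x)=\int\rho(z)\,u(x+s\xi(x)+csz)\,dz .$$
These functions are smooth on $\mathbb R^d$ and converge to $u$ uniformly on $\overline\Omega$. In $\Omega$,
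$$\nabla u_s(x)=(\mathrm{Id}+sD\xi(x))^T\int\rho(z)\,\nabla u(x+s\xi(x)+csz)\,dz.$$

Fix $a\in(0,1)$. For small $s$, uniformly in $x\in\Omega$ and $p$, we can write
$$a(\mathrm{Id}+sD\xi)^Tp=ap+(1-a)p',\qquad |p'|_1\le|p|.$$
By (4) and convexity, $\Lambda$ at this vector is at most $\Lambda(p)$. Jensen's inequality and a change of variables then give
$$\int_\Omega\Lambda(a\nabla u_s)\le(1+Cs)\int_\Omega\Lambda(\nabla u).$$
If $\theta_*<\infty$, we also have $|a\nabla u_s|\le a(1+Cs)\theta_*<\theta_*$ on $\overline\Omega$ for small $s$.

Choose a smooth $\zeta:\mathbb R\to\mathbb R$ with $0\le\zeta'\le1$, equal to $0$ near $0$ and to a constant at least $\theta-\varepsilon$ near $\theta$. For $a$ close to $1$ and then $s$ small, $\tilde u=\zeta(au_s)$ has all the required properties. ∎

**Proposition 8.** *For every $F$ and $\lambda\ge0$,*
$$\limsup_nV_n^{-1}\log\mathbb P(\phi_n\ge\lambda s_n)\le-J(\lambda).$$

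*Proof.* If $\theta_*=0$, then $\Lambda=\infty$ away from $0$. So $J\equiv0$ and there is nothing to prove. Let $\theta_*>0$, and suppose that $u_n:[D_n]\to\mathbb R$ has the following properties:

* $u_n=0$ on the source and $u_n=\Theta_n\ge0$ on the sink, with $\Theta_ns_n/V_n\to\theta$;
* $|\nabla u_n|\le\theta_0<\theta_*$ on all edges;
* $\nabla u_n=p_j$ on $E(U_{n,j})$, for regions $U_{n,j}\subset[D_n]$ of volumes $\alpha_j$ which cover all but $o(V_n)$ vertices.

A maximal flow $f$ is an admissible current on each inner block of side $L$ that contains no terminal vertex. Only $o(V_n)$ blocks contain one. Summation by parts gives
$$\Theta_n\phi_n=\sum_ef_e\nabla u_n(e)\le\sum_j\sum_BW_B(p_j)+\theta_0\sum_{\text{other }e}t_e,$$
where $B$ runs over the inner blocks of $U_{n,j}$ without terminals. The last sum has at most $(C/L+o(1))V_n$ terms.

Use independence and the exponential Markov inequality. Let $n\to\infty$ and then $L\to\infty$. By Proposition 3,
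$$\limsup_nV_n^{-1}\log\mathbb P(\phi_n\ge\lambda s_n)\le-\Big(\lambda\theta-\sum_j\alpha_j\Lambda(p_j)\Big).\tag{13}$$

For cylinders, take $|p|<\theta_*$ with $p\cdot w>0$, and with $p$ parallel to $w$ in case (a). Clip the function $p\cdot x$ between its maximum on the source and its minimum on the sink, and subtract the former. Then $\Theta_n=(p\cdot w+o(1))h(n)$, and the gradient equals $p$ on a region of volume $1$. So the exponent in (13) is $\lambda\,p\cdot w-\Lambda(p)$. By (4), and because $\Lambda=\infty$ for $|p|>\theta_*$, the supremum over these $p$ is $J(\lambda)$.

For domains, take a test function of height $\theta>0$, and let $u$ be its piecewise affine interpolation on a fine regular triangulation. Apply (13) to $u_n(x)=nu(x/n)$. The exponent is $\lambda\theta-\int_\Omega\Lambda(\nabla u)$. As the mesh tends to zero, $\nabla u$ converges locally uniformly to the gradient of the test function. Lemma 7 completes the proof. ∎

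## 8. Proof of the theorem

**Part 3.** Clearly $J_M$ is nonincreasing in $M$, and $J_M\ge J$. We may assume $\mu=\infty$. Fix $\lambda$.

In cases (a) and (b), apply (3) with a large fixed $m$. It shows that, for large $M$, the supremum defining $J_M(\lambda)$ is attained at a vector $p_M$ in a fixed compact set. Along a subsequence, $p_M\to p$. For every $m$ we have $\liminf\Lambda_M(p_M)\ge\Lambda_m(p)$. Hence
$$\lim_M J_M(\lambda)\le\lambda\,p\cdot w-\Lambda(p)\le J(\lambda).$$

In case (c), $J_M(\lambda)$ is finite for large $M$ by (5). Choose $u_M\in\mathcal U_{\theta_M}$ with
$$\lambda\theta_M-\int_\Omega\Lambda_M(\nabla u_M)\ge J_M(\lambda)-1/M\ge-1 .$$
We have $\gamma\theta_M\le\int_\Omega|\nabla u_M|_1$. Applying (3) with a fixed $m>\lambda/\gamma$ shows that $\theta_M$, $\|u_M\|_{W^{1,1}}$ and $\int_\Omega\Lambda_M(\nabla u_M)$ are bounded. Again by (3), for measurable $E\subset\Omega$ and all $m\le M$,
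$$\int_E|\nabla u_M|\le\frac{C+\ell(m)|E|}m .$$
So the gradients are uniformly integrable along any sequence $M\to\infty$.

Along a subsequence, $\theta_M\to\theta$ and $u_M\to u$ weakly in $W^{1,1}(\Omega)$. The trace operator is weakly continuous, so $u$ has traces $0$ and $\theta$ on $\Gamma^0$ and $\Gamma^1$. Weak lower semicontinuity of each $\int_\Omega\Lambda_m(\nabla\,\cdot)$, followed by monotone convergence, gives
$$0\le\lim_MJ_M(\lambda)\le\lambda\theta-\int_\Omega\Lambda(\nabla u).$$
If $\theta=0$, the right side is at most $0\le J(\lambda)$. If $\theta>0$, finiteness of the integral forces $\theta_*>0$, and Lemma 7 bounds the right side by $J(\lambda)$.

**Part 1.** The upper bound is Proposition 8. By (5), it also settles the case $\lambda>\mu\gamma$. The case $\lambda=0$ is trivial.

Let $0<\lambda<\mu\gamma$. Since $\phi_n(t)\ge\phi_n(t\wedge M)$, Proposition 6 gives
$$\liminf_nV_n^{-1}\log\mathbb P(\phi_n\ge\lambda s_n)\ge-J_M(\lambda/a)\qquad(0<a<1).$$
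Let $M\to\infty$ and then $a\uparrow1$. By convexity and (5), $J$ is continuous at $\lambda$.

**Part 2.** Let $\mathcal C_n$ be a deterministic cut of minimal cardinality. Apply Part 1 and (5) to $F=\delta_1$. With the max-flow min-cut theorem, they give $|\mathcal C_n|/s_n\to\gamma$.

*Upper bound.* Let $\mathcal F$ be closed. If $\beta\gamma\in\mathcal F$, the bound is trivial because $J(\beta\gamma)=0$. Otherwise $\mathcal F$ misses a neighbourhood of $\beta\gamma$. Since $\phi_n\ge\beta|\mathcal C_n|$, for large $n$ the event $\phi_n/s_n\in\mathcal F$ implies
$$\phi_n/s_n\ge\inf\big(\mathcal F\cap[\beta\gamma,\infty)\big).$$
Now apply Proposition 8.

*Lower bound.* Fix $\lambda\ge\beta\gamma$, $a\in(0,1)$, $\varepsilon>0$, and $M>0$ in the support of $F$. Let $\mathcal A_n$ be the event that the maximal flow is at least $a\lambda s_n$ after all capacities on $\mathcal C_n$ are replaced by $M$. This event depends only on the other capacities, and it contains $\{\phi_n(t\wedge M)\ge a\lambda s_n\}$.

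Fix the capacities outside $\mathcal C_n$ so that $\mathcal A_n$ holds. Lower the capacities on $\mathcal C_n$ from $M$ to $\beta$, one at a time. Each step changes the maximal flow by at most $M$. The final flow is at most $\beta|\mathcal C_n|\le(\lambda+o(1))s_n$. So at some stage the flow lies in
$$[\,a\lambda s_n-M,\ (\lambda+o(1))s_n\,].$$

Both $\beta$ and $M$ belong to the support of $F$. Hence the true capacities on $\mathcal C_n$ are all within $\varepsilon$ of their values at that stage with conditional probability at least $c_\varepsilon^{|\mathcal C_n|}=e^{-o(V_n)}$, for some $c_\varepsilon>0$. This perturbation changes the flow by at most $\varepsilon|\mathcal C_n|$.

Given a neighbourhood $O$ of $\lambda$, take $a$ close to $1$ and $\varepsilon$ small. Proposition 6 gives
$$\liminf_nV_n^{-1}\log\mathbb P(\phi_n/s_n\in O)\ge-J_M(\lambda).$$
If $\mu<\infty$, take $M=\mu$. Otherwise let $M\to\infty$ in the support, and use Part 3.

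**Part 4.** We saw in Proposition 8 that $J\equiv0$ when $\theta_*=0$. If $\theta_*>0$, any nontrivial competitor with small enough gradient gives $J(\lambda)\ge\theta\lambda-C$ with $\theta>0$. So the level sets are compact. In case (a), the asymptotic slope of the Legendre transform $J$ is
$$\sup\{\theta:\Lambda(\theta w)<\infty\}=\theta_*/|w|.\qquad∎$$

## 9. Two remarks on the terminals

**Other discretizations.** The papers [CT, DT] use the same graph $[n\Omega]$, but keep only those terminal vertices that have a neighbour outside it. For unbounded $F$, Part 1 is unchanged if each terminal set is replaced by a subset such that every removed vertex is at bounded graph distance from a retained one. This covers their convention when the $\Gamma^i$ have Lipschitz relative boundary.

Indeed, the maximal flow can only decrease, so the upper bound persists. Conversely, a flow bounded by $M$ can be rerouted to the retained terminals along fixed paths of bounded length. This requires capacity $CM$ on a deterministic set of $O(s_n)$ edges. By the Harris inequality, the extra cost is a factor $e^{-O(s_n)}=e^{-o(V_n)}$.

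**Some thickness is needed.** Part 1 can fail if $\Gamma^0$ is a single point. Let $F(\{x_k\})$ be proportional to $e^{-\sqrt{x_k}}$, where $x_1=1$ and $x_{k+1}=e^{x_k}$. Fix $\lambda>0$.

For the largest $n$ with $\lambda n^{d-1}\le x_k$, a single path of $O(n)$ edges of capacity $x_k$ produces the required flow. The probability is therefore $e^{-o(n^d)}$.

For the smallest $n$ with $\lambda n^{d-1}>Cx_k$, where $C$ bounds the number of edges at the source, one of those edges must have capacity at least $x_{k+1}$. The probability is then superexponentially small in $n^d$. So the limit in Part 1 does not exist.
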